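# The parity transition for $M$-Lipschitz functions on $d$-ary trees is at $M\sim d\log d/(2\pi^2)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Take a uniformly random integer-valued $M$-Lipschitz function on the $d$-ary tree of depth $n$ that vanishes on the leaves. Butler, Krishnan, Ray and Spinka showed that for $M=1$ its law converges locally if and only if $d\le7$. We locate the transition for general $M$: for large $d$ it occurs at $M=(1+o(1))\,d\log d/(2\pi^2)$. We also prove convergence for every fixed $d$ and all large $M$, and convergence along even depths for all $d$, all $M$ and every finite set of boundary values.

## 1. Introduction

Fix integers $d\ge2$ and $M\ge1$, and a finite nonempty set $S\subset\mathbb Z$. Consider the integer-valued functions on the $d$-ary tree of depth $n$ that change by at most $M$ along each edge and take values in $S$ on the leaves. Let $\mu_n^S$ be the uniform measure on them, and put $\mu_n=\mu_n^{\{0\}}$. Convergence means local weak convergence as $n\to\infty$.

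### Previous results

- Peled, Samotij and Yehudayoff [PSY] proved that the root value under $\mu_n$ is tight. They suspected that its law converges when $M\gg d$, and asked for a transition between $M\ll d$ and $M\gg d$.
- Butler, Krishnan, Ray and Spinka [BKRS] proved that for $M=1$, $\mu_n$ converges if and only if $d\le7$. For general $M$ their results give non-convergence when $M\le cd/\log d$, as announced in [PSY]. They asked for convergence when $M\gg d$. For $M=1$ and every finite $S$, they conjectured that $\mu^S_{2n}$ converges for all $d$, and that $\mu_n^S$ converges for $d=2$ (Conjecture 5.1 of the arXiv version).
- Butler [Bu] confirmed convergence by computer for several further pairs $(M,d)$.

More recent work treats localization on general trees [HS] and the existence of homogeneous Gibbs measures [AM]. To my knowledge, convergence of $\mu_n$ was known for only finitely many pairs $(M,d)$.

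### New results

**Theorem 1.**

**(a)** There are absolute constants $C_0,d_0$ such that $\mu_n$ does not converge if $d\ge d_0$ and
$$1\le M\le \frac{d}{2\pi^2}\,(\log d-C_0\log\log d).$$
It also fails to converge whenever $d\ge200M$.

**(b)** For every $\varepsilon>0$ there is $d_1(\varepsilon)$ such that $\mu_n$ converges if $d\ge d_1(\varepsilon)$ and
$$M\ge(1+\varepsilon)\,\frac{d\log d}{2\pi^2}.$$

**(c)** For every $d\ge2$, $\mu_n$ converges for all sufficiently large $M$.

Thus, for fixed $\varepsilon$ and large $M$, $\mu_n$ converges for every $2\le d\le(1-\varepsilon)2\pi^2M/\log M$ and for no $d\ge(1+\varepsilon)2\pi^2M/\log M$. The suspicion of [PSY] is correct for each fixed $d$, but a large ratio $M/d$ is not enough.

**Theorem 2.** For all $d\ge2$, $M\ge1$ and finite nonempty $S$, both $\mu^S_{2n}$ and $\mu^S_{2n+1}$ converge. If $d\in\{2,3\}$, then $\mu_n^S$ converges.

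This proves both parts of the conjecture of [BKRS], for every $M$. No proof below uses a computer. The threshold in Theorem 1 is asymptotic: we do not recover the exact value $7$ for $M=1$, and we do not prove that convergence is monotone in $d$ inside the remaining window.

### The mechanism

For large $d$ the root law is nearly uniform on an interval $[-r_n,r_n]$, with $r_n+r_{n+1}\approx M$. Convergence requires the edge $r_{2n}$ to travel from $0$ to $M/2$. Near $M/2$ the force driving it is about $1/d$, up to logarithms. The integer lattice exerts a pinning force of about $e^{-2\pi^2M/d}$, which is the splitting of separatrices of a planar map. The transition occurs where the two forces balance.

Throughout, $c,C$ are positive constants that may change from line to line. Auxiliary notation introduced after Section 2 is local to its section.

## 2. Preliminaries

### 2.1 The recursion

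Put
$$Az(x)=\sum_{|y-x|\le M}z(y),\qquad F(z)=\frac{(Az)^d}{\sum_x (Az(x))^d}.$$
For symmetric $z$,
$$Az(x)-Az(x+1)=z(M-x)-z(M+1+x).\tag{2.1}$$

If $w$ is uniform on $S$, the root has law $F^nw$ under $\mu_n^S$. More generally, the probability of a given $M$-Lipschitz function $\xi$ on levels $0,\dots,r$ is proportional to $\prod_{|v|=r}(F^{n-r}w)(\xi(v))$. The normalizing constant is a positive $\ell^1$-continuous function of $F^{n-r}w$. So it suffices to prove our theorems for the sequence $F^nw$ in $\ell^1$. We write $z_n=F^n\mathbf 1_{\{0\}}$.

By [PSY, Theorem 1.1], $z_n(M+t)\le(9/10)^{d^{\lfloor (t-1)/M\rfloor}}$ for $t\ge1$. All $2\times2$ minors of the kernel of $A$ are nonnegative, so by the Cauchy–Binet formula $F$ preserves the likelihood ratio order. If $w$ is supported in $[-k,k]$, then $F^nw$ therefore lies stochastically between the translates of $z_n$ by $\pm k$. Hence $(F^nw)$ is precompact in $\ell^1$ for every finitely supported probability $w$.

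### 2.2 Log-concavity

As in [LT, HS], we use that $F$ preserves symmetric log-concave distributions. Such a distribution satisfies $z(x+k)\le z(x)z(k)/z(0)$ for $x,k\ge0$, so
$$\sum_{x\ge k}z(x)\le\frac{z(k)}{z(0)}\cdot\frac{1+z(0)}2.\tag{2.2}$$
Let $\mathcal K$ be the set of symmetric log-concave distributions with $z(M+1)\le(2/3)^dz(0)$. It is closed in $\ell^1$ and contains $z_0$.

**Lemma 2.1.** Let $d\ge4$. Then $F\mathcal K\subset\mathcal K$, and every $z\in\mathcal K$ satisfies
$$z(0)\ge\frac1{6M},\qquad z(M+1)\le\frac{(2/3)^{d/2}}M,\qquad\sum_{x>M}z(x)\le(2/3)^d.$$

*Proof.* Let $\theta=z(M+1)/z(0)\le1/4$. By (2.2), $Az(0)\ge(3-z(0))/4$, while $Az(M+1)\le(1-z(0))/2$. So $Az(M+1)\le\frac23Az(0)$, which gives $F(z)\in\mathcal K$.

Summing over blocks of length $M+1$ gives $1\le\frac83(M+1)z(0)$. Since $z(x)\ge\sqrt\theta\,z(0)$ for $|x|\le(M+1)/2$, we have $M\sqrt\theta\,z(0)\le1$, which gives the second bound. The third follows from (2.2). ∎

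### 2.3 The shape of $z_n$ for large $d$

Put
$$\lambda=d/M,\qquad \ell=\log^2d,\qquad L=\lceil\ell/\lambda\rceil,$$
$$h_n=d\,z_n,\qquad\lambda_n=h_n(0),\qquad T_n(y)=\sum_{x>y}h_n(x),\qquad r_n=\min\{y\ge0:T_n(y)\le2\}.$$
For large $d$, Lemma 2.1 gives $\lambda_n\ge\lambda/6$ and $T_n(M)\le e^{-cd}$. In particular $r_n\le M$. Since $Az_n(x)=1-T_n(M-x)/d-T_n(M+x)/d$, we get
$$h_{n+1}(x)=\lambda_{n+1}\Big(1-\frac{T_n(M-x)}d\Big)^d\big(1+O(e^{-cd})\big),\qquad0\le x\le M.\tag{2.3}$$

**Lemma 2.2.** If $d$ is large and $\lambda\le200$, then uniformly in $n$ and $M$,
$$T_n(r_n+L)\le e^{-c\ell},\qquad r_n+r_{n+1}=M+O(L),\qquad d/\lambda_n=2r_n+O(L).$$

*Proof.* Let $\kappa=\lambda/200$. We first show by induction that
$$h_n(y)\ge\kappa\min(T_n(y),2)\qquad(y\ge0).\tag{2.4}$$
This is trivial for $n=0$. For the step, let $0\le x\le M$. If $T_n(M-x)\le2$, then (2.3) gives $h_{n+1}(x)\ge\lambda/50\ge2\kappa$.

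If $T_n(M-x)>2$ or $x=M$, then $h_n(M-x)\ge2\kappa$. By (2.1), the bound $Az_n\le1$ and Lemma 2.1,
$$h_{n+1}(x+1)/h_{n+1}(x)\le\exp\big(-h_n(M-x)+h_n(M+1)\big)\le e^{-\kappa}.$$
Log-concavity then gives $T_{n+1}(y)\le h_{n+1}(y)/\kappa$ for all $y\ge x$. This proves (2.4).

By (2.4), $T_n(r_n+L)\le2(1+\kappa)^{-L}\le e^{-c\ell}$. Also $T_n(y)\ge2\kappa(L-1)\ge c\ell$ for $0\le y\le r_n-L$.

Put $s=M-r_n$. By (2.3) and Lemma 2.1, $h_{n+1}(x)/\lambda_{n+1}$ is at least $1-e^{-c\ell}$ for $0\le x\le s-L$, and at most $e^{-c\ell}$ for $x\ge s+L$. By (2.2), $\sum_{x\ge s+L}z_{n+1}(x)\le e^{-c\ell}$. Hence $r_{n+1}\le s+L$ and
$$d/\lambda_{n+1}=2s+O(L+Me^{-c\ell})=2s+O(L).$$
Finally, if $s\ge2L$ then $T_{n+1}(s-2L)\ge L\lambda/12>2$. So $r_{n+1}\ge s-2L$. ∎

### 2.4 Nearly periodic functions

**Lemma 2.3.** Let $H\ge p>0$. Let $k$ be holomorphic near the rectangle $\{t+a+ib:|a|\le p/2,\ |b|\le H\}$ and bounded by $K$ on it. Then
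$$|k'(t)|\le\frac{CK}pe^{-2\pi H/p}+\frac C{p^2}\int_{-H}^He^{-2\pi|b|/p}\,\big|k(t+ib+\tfrac p2)-k(t+ib-\tfrac p2)\big|\,db.$$

*Proof.* Integrate $k(w)(\pi/p)^2\sin^{-2}(\pi(w-t)/p)$ around the rectangle. The residue at $t$ is $k'(t)$. On both vertical sides the squared sine equals $\cosh^2(\pi b/p)$. On the horizontal sides its modulus is at least $\sinh^2(\pi H/p)$. ∎

## 3. Proof of Theorem 2

A *cycle* is a pair $(\phi,\psi)$ of positive summable sequences such that
$$M\phi=Ag,\qquad M\psi=Af,\qquad\text{where } f=\phi^d,\ g=\psi^d.$$
We keep this notation in Sections 4 and 5.

**Proposition 3.1.** For every finitely supported probability $w$ there is a cycle such that $F^{2n}w\to f/\sum f$ and $F^{2n+1}w\to g/\sum g$ in $\ell^1$.

*Proof.* We combine the monotonicity of the nonlinear power method [Bo] with the Łojasiewicz–Simon argument [Si].

*A monotone quantity.* Let $p=1+1/d$, $f_n=F^nw/\|F^nw\|_p$ and $\phi_n=f_n^{1/d}$. Then $Af_n=c_n\phi_{n+1}$, where
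$$c_n=\|Af_n\|_{d+1}=\langle f_{n+1},Af_n\rangle=c_{n+1}\langle\phi_{n+2},f_n\rangle,\qquad 0<c_n\le2M+1.$$
The function $t^p/p$ has second derivative at least $1/d$ on $(0,1]$, and $\|f_n\|_p=\|f_{n+2}\|_p=1$. Hence
$$\langle\phi_{n+2},f_n\rangle\le1-\frac1{2d}\|f_{n+2}-f_n\|_2^2.$$
So $c_n$ increases to a limit $c_*$. With $\epsilon_n=c_*-c_n$ and $\gamma_n=(\epsilon_n-\epsilon_{n+2})^{1/2}$,
$$\|f_{n+2}-f_n\|_2+\|f_{n+3}-f_{n+1}\|_2\le C\gamma_n.\tag{3.1}$$

On $\ell^2\times\ell^2$ define the continuous polynomial maps
$$G(\phi,\psi)=(A\psi^d-c_*\phi,\ A\phi^d-c_*\psi),$$
$$E(\phi,\psi)=\langle\phi^d,A\psi^d\rangle-\frac{c_*d}{d+1}\sum(\phi^{d+1}+\psi^{d+1}).$$
Since $\nabla E=(d\phi^{d-1}G_1,\,d\psi^{d-1}G_2)$, we have $\|\nabla E\|\le C\|G\|$ on bounded sets.

For even $n\ge2$ let $X_n=(\phi_n,\phi_{n+1})$. From (3.1) and $Af_n=c_n\phi_{n+1}$ we get
$$\|G(X_n)\|\le C(\gamma_{n-2}+\epsilon_n),\qquad\|X_{n+2}-X_n\|\le C(\gamma_{n-2}+\gamma_n).\tag{3.2}$$
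By precompactness, $(X_n)$ has a limit point $X_*$. It satisfies $G(X_*)=0$ and $E(X_*)-E(X_n)=\epsilon_n$.

*A gradient inequality.* We claim that for some $\theta\in(0,\frac12]$ and all $X$ near $X_*$,
$$|E(X)-E(X_*)|^{1-\theta}\le C\|G(X)\|.\tag{3.3}$$
The operator $DG(X_*)$ is $-c_*I$ plus a compact operator, so $DG(X_*)+K$ is invertible for some finite-rank $K$. Thus $\Gamma(X)=G(X)+K(X-X_*)$ has an analytic local inverse.

Put $Y=\Gamma^{-1}(K(X-X_*))$. Then $\|X-Y\|\le C\|G(X)\|$. So $\|G\|\le C\|G(X)\|$ on the segment $[X,Y]$, and $|E(X)-E(Y)|\le C\|G(X)\|^2$.

Łojasiewicz's inequality states that a real-analytic function $e$ of finitely many variables satisfies $|e-e(0)|^{1-\theta}\le C|\nabla e|$ near $0$, for some $\theta\in(0,\frac12]$. Applied to $E\circ\Gamma^{-1}$ on the range of $K$, it gives $|E(Y)-E(X_*)|^{1-\theta}\le C\|G(X)\|$. This proves (3.3).

*Convergence.* If $n$ is large and $X_n$ is near $X_*$, then (3.2) and (3.3) give $\epsilon_n^{1-\theta}\le C\gamma_{n-2}$. By concavity, $\gamma_n^2\le\theta^{-1}\epsilon_n^{1-\theta}(\epsilon_n^\theta-\epsilon_{n+2}^\theta)$. Therefore
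$$\gamma_n\le\tfrac12\gamma_{n-2}+C(\epsilon_n^\theta-\epsilon_{n+2}^\theta).$$
Start at a large $n$ with $X_n$ very close to $X_*$, and sum this inequality. By (3.2), the path $X_n,X_{n+2},\dots$ has length at most $C(\gamma_{n-2}+\epsilon_n^\theta)$ up to its first exit from the neighbourhood. So it never exits, has finite length, and converges to $X_*$.

The components of $X_*$ are nonnegative, nonzero and summable, and $G(X_*)=0$ forces them to be positive. A constant multiple of $X_*$ is the required cycle. ∎

**Proposition 3.2.** If $d\le3$, every cycle has $\phi=\psi$.

*Proof.* We use a form of the symmetrization inequality of [SW]: for nonnegative $\nu,\nu'\in\ell^1$,
$$Q(\nu,\nu'):=\langle\nu,A\nu\rangle+\langle\nu',A\nu'\rangle-\langle\nu,A\nu'\rangle\ge0.$$
To prove it, minimize $Q$ over pairs of total mass one supported in a given finite interval. Suppose the minimum is negative. Then $\nu,\nu'\neq0$, and the Lagrange conditions give $2A\nu<A\nu'$ on $\operatorname{supp}\nu$ and $2A\nu'<A\nu$ on $\operatorname{supp}\nu'$.

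Let $m=\max_{\operatorname{supp}\nu}A\nu$, and define $m'$ likewise. Each window $[x-M,x+M]$ is a union of two sets of diameter at most $M$, so $A\nu\le2m$ and $A\nu'\le2m'$ everywhere. Hence $m<m'<m$, a contradiction. The general case follows by approximation.

Now suppose $a=f-g\ne0$. Then $\langle a,Aa\rangle=-M\sum|a||\phi-\psi|<0$. Since $\tanh(du)<d\tanh u$ for $u>0$, we have $\frac{|f-g|}{f+g}<d\frac{|\phi-\psi|}{\phi+\psi}$ wherever $a\neq0$. The Schur test with weight $f+g$ gives
$$\langle|a|,A|a|\rangle\le M\sum a^2\,\frac{\phi+\psi}{f+g}<-d\,\langle a,Aa\rangle.$$
But $\langle|a|,A|a|\rangle+3\langle a,Aa\rangle=4Q(a^+,a^-)\ge0$. So $d>3$. ∎

Theorem 2 follows from these two propositions.

## 4. Proof of Theorem 1(c)

By Theorem 2 we may fix $d\ge4$. Call a cycle *admissible* if $f/\sum f$ and $g/\sum g$ lie in $\mathcal K$. Put $V_\phi=d\phi^{d-1}$ and $V_\psi=d\psi^{d-1}$. Let
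$$B=M^{-1}\sqrt{V_\phi}\,A\sqrt{V_\psi},$$
acting on the even sequences in $\ell^2$.

**Lemma 4.1.** If $M$ is large, the second singular value of $B$ is less than $1$ for every admissible cycle.

*Proof.* Suppose this fails along a sequence $M\to\infty$.

*Passing to the limit.* By symmetry $\phi(M)\ge\phi(0)/2$. Hence $2^{1-d}\phi(0)^d\le\psi(0)\le3\phi(0)^d$, and the same holds with $\phi,\psi$ exchanged. So $\phi(0),\psi(0)\in[\frac13,2]$. The increments of $\phi,\psi$ are at most $2^d/M$, and admissibility gives uniform exponential decay on the scale $M$.

View the sequences as step functions on cells of width $1/M$. A subsequence converges uniformly to nonzero even functions, still called $\phi,\psi$, with
$$\phi(s)=\int_{s-1}^{s+1}\psi^d,\qquad\psi(s)=\int_{s-1}^{s+1}\phi^d.$$
They are nonincreasing on $[0,\infty)$ and decay exponentially. By dominated convergence, the operators $B$ converge in Hilbert–Schmidt norm. On $L^2(0,\infty)$ the limit has kernel
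$$\sqrt{V_\phi(s)V_\psi(t)}\,\big(\mathbf 1_{|s-t|<1}+\mathbf 1_{s+t<1}\big).$$

*Removing a rank-one part.* Let $K(s,t)=\mathbf 1\{|s-1|<t<s+1\}$, a symmetric kernel. Let $\varsigma=-1$ on $(0,1)^2$ and $\varsigma=1$ elsewhere. Almost everywhere,
$$\mathbf 1_{|s-t|<1}+\mathbf 1_{s+t<1}=2\cdot\mathbf 1_{s<1}\mathbf 1_{t<1}+\varsigma K.$$
The first term has rank one. So we reach a contradiction once we show that the compact operator $\tilde B$ with kernel $\sqrt{V_\phi(s)V_\psi(t)}\,\varsigma K$ has norm less than $1$.

The nonnegative functions $u=-\phi'$ and $v=-\psi'$ on $(0,\infty)$ satisfy
$$u=K(V_\psi v),\qquad v=K(V_\phi u).$$
Any two points of $(0,\infty)$ are joined by an even number of steps along pairs with $K=1$, because the classes of this equivalence relation are open. A zero of $u$ or $v$ would propagate along such steps, so $u,v>0$.

For $a=\sqrt{V_\phi}\,u\alpha$ and $b=\sqrt{V_\psi}\,v\beta$ in $L^2$, the equations for $u,v$ give
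$$\|a\|^2+\|b\|^2-2\langle a,\tilde Bb\rangle=\iint K(s,t)\,(V_\phi u)(s)\,(V_\psi v)(t)\,\big(\alpha(s)-\varsigma(s,t)\beta(t)\big)^2ds\,dt.$$
Suppose this vanishes. On $(\frac12,\frac32)^2$ we have $K=1$. Taking $s>1$ shows that $\beta$ is a.e. constant on $(\frac12,\frac32)$. Taking $s<1$ shows that this constant equals its negative. So it is $0$, and by propagation $\alpha=\beta=0$ a.e. A compact operator attains its norm, so $\|\tilde B\|<1$. ∎

Fix $M$ as in the lemma, and an admissible cycle. Let $N(z)=(Az/M)^d$ on the even sequences in $\ell^1$. Then $N^2(f)=f$, and $D=DN^2(f)=M^{-2}V_\phi AV_\psi A$ is compact with $Df=d^2f$.

Factoring $D$ through $\sqrt{V_\phi}:\ell^2\to\ell^1$ shows that it has the same nonzero eigenvalues as $BB^*$, with multiplicity. The derivative of $F^2$ at $f/\sum f$ is conjugate to the map induced by $D$ modulo $\mathbb Rf$. By Lemma 4.1 its spectral radius is less than $1$. So $f/\sum f$ is a locally attracting fixed point of $F^2$ among symmetric distributions.

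Now take $w_s(x)\propto s^{|x|}\mathbf 1_{|x|\le M}$ for $s\in[0,1]$. This is a continuous path in $\mathcal K$ from $z_0$ to $z_1$. By Proposition 3.1 and Lemma 2.1, $\lim_nF^{2n}w_s$ exists and comes from an admissible cycle. Each such limit is attracting, so the limit is locally constant in $s$, and hence constant. Therefore $\lim z_{2n}=\lim z_{2n+1}$. ∎

## 5. Proof of Theorem 1(b)

Fix $\varepsilon$ and assume $M\ge(1+\varepsilon)d\log d/(2\pi^2)$, so that $\lambda\to0$ as $d\to\infty$. All $o(1)$ terms are uniform in $M$, and constants may depend on $\varepsilon$. Let $(\phi,\psi)$ be the limit cycle of $(z_n)$, ordered so that $\phi(0)\ge\psi(0)$. We must show that $\phi=\psi$.

### Step 1. The cycle is nearly balanced

We claim that
$$\phi(0)=1+\alpha/d,\qquad\psi(0)=1+\beta/d,\qquad\text{with }\alpha,\beta=o(1).\tag{5.1}$$
Let $w_f=\sum f/f(0)$ and $w_g=\sum g/g(0)$. Lemmas 2.1 and 2.2 give
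$$w_f+w_g\sim2M,\qquad M\psi(0)\sim w_ff(0),\qquad M\phi(0)\sim w_gg(0).\tag{5.2}$$
Hence $w_f/w_g\sim(\psi(0)/\phi(0))^{d+1}\le1$. So $w_g\ge(1-o(1))M$ and $g(0)\le2\phi(0)$.

For $0\le x\le M$, (2.1) and $\phi(x)\ge\phi(0)/2$ give
$$\phi(x)-\phi(x+1)\le g(M-x)/M\le4\phi(x)/M.$$
Thus $f(x+1)\ge(1-4\lambda)f(x)$, and in particular $f(M)=o(f(0))$. Using convexity of $t^{d+1}$ and (2.1) again,
$$\begin{aligned}
\psi(0)^{d+1}&\ge(d+1)\sum_{x=0}^{M-1}\frac{g(M-x)}M\big(f(x+1)-f(2M-x)\big)\\
&\ge(d+1)\sum_{x=0}^{M-1}\big(\phi(x)-\phi(x+1)\big)\big((1-4\lambda)f(x)-(2/3)^df(0)\big)\\
&\ge(1-o(1))\,\phi(0)^{d+1}.
\end{aligned}$$
So $w_f\sim w_g\sim M$. Then (5.2) gives $\phi(0)^{d-1}\to1$ and $\psi(0)^{d-1}\to1$, which is (5.1).

### Step 2. A scattering problem

Let $E(p)=(1+p/d)^d$. Given complex numbers $\omega,\tau$ and a vector $\mathbf e=(e_x,e'_x)_{0\le x<M}$, define
$$p_0=\omega,\qquad q_0=\omega-\tau E(\omega),$$
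$$p_{x+1}=p_x-\lambda\big(E(q_x)-e_x\big),\qquad q_{x+1}=q_x+\lambda\big(E(p_{x+1})-e'_x\big).\tag{5.3}$$
Fix $\rho\in(0,\frac1{100})$ with $(1+\varepsilon)(1-12\rho/\pi)>1$. Let $\mathcal D$ be the complex domain
$$|\omega|<\rho,\qquad|\operatorname{Re}\tau-d/2|<d/100,\qquad|\operatorname{Im}\tau|<\pi-10\rho,\qquad\|\mathbf e\|_\infty<d^{-3}.$$

**Lemma 5.1.** Uniformly on $\mathcal D$, we have $q_M=\omega+o(1)$, $\max_x|p_x|\le Cd$, and $|E(q_0)|,|E(p_M)|\le e^{-cd}$. The same holds if (5.3) is run for one more step.

*Proof.* Put $t_x=\lambda x-\operatorname{Re}\tau$. The triangle inequality gives
$$|E(\zeta-sk)|\le e^{10-0.9s}\qquad\text{if }|\zeta|\le10,\ |k-1|\le0.1,\ 0\le s\le d.\tag{5.4}$$

*Early times.* Let $\bar q_x=\omega+(\lambda x-\tau)E(\omega)$, and let $K$ be a large constant. While $t_x\le-K$ and $|q_x-\bar q_x|\le1$, (5.4) gives $|E(q_x)|\le Ce^{0.9t_x}$. Summing (5.3) then gives
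$$|p_x-\omega|\le Ce^{0.9t_x}+d^{-2},\qquad|q_x-\bar q_x|\le Ce^{0.9t_x}+C/d.\tag{5.5}$$
The last bound is less than $1$, so by induction (5.5) holds whenever $t_x\le-K$.

*Bounded times.* It suffices to treat a sequence of parameters with $d\to\infty$. Pass to a subsequence along which $\omega$, $b=\operatorname{Im}\tau$ and the state at time $-K$ converge, and denote the limits by the same letters.

The recursion (5.3) is an Euler scheme for $\dot p=-e^q$, $\dot q=e^p$, with step size and errors tending to $0$. So it converges locally uniformly in $t$ to a solution of this system, for as long as that solution exists. The sum $e^p+e^q$ is conserved. The conditions (5.5) at $t=-\infty$ therefore force
$$q-p=Z:=e^\omega(t-ib),\qquad e^p=\frac{e^\omega}{1+e^Z},\qquad e^q=\frac{e^\omega}{1+e^{-Z}}.$$
Since $|b|\le\pi-10\rho<\pi\operatorname{Re}e^{-\omega}$, the denominators do not vanish for real $t$, and the solution is global. Moreover $q(+\infty)\in\omega+2\pi i\mathbb Z$. By continuity in $(\omega,b)$ from $(0,0)$, we get $q(+\infty)=\omega$.

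*Late times.* Fix a large $K'$. At the first $x$ with $t_x\ge K'$, we have $|q_x-\omega|\le Ce^{-0.9K'}+o(1)$ and $|p_x+e^\omega t_x|\le4$.

As long as $|q_x-\omega|\le0.01$, the first equation of (5.3) keeps $p_x$ of the form $\zeta-t_xk$ as in (5.4). So $|E(p_x)|\le Ce^{-0.9t_x}$, and $q_x$ moves by at most $Ce^{-0.9K'}+o(1)$ in total. By induction this persists to the end. Letting $K'\to\infty$ gives $q_M\to\omega$. The other bounds follow from the same estimates, since $-t_0$ and $t_M$ lie in $[0.49d,0.51d]$. ∎

### Step 3. The outcome barely depends on $\tau$

Write $\Phi(\omega,\tau,\mathbf e)=q_M$, a holomorphic function. Let $\mathcal D'$ be the convex set of real parameters with
$$|\omega|\le\rho/2,\qquad|\tau-d/2|\le d/200,\qquad\|\mathbf e\|_\infty\le2(2/3)^d.$$
We claim that on $\mathcal D'$,
$$\partial_\omega\Phi=1+o(1),\qquad\|D_{\mathbf e}\Phi\|\le Cd^3,\qquad\|Dp_x\|\le Cd^4,\qquad\partial_\tau\Phi=o(1/d).\tag{5.6}$$
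The first three bounds follow from Lemma 5.1 and Cauchy's estimates.

For the fourth, first take $\mathbf e=0$, and allow $|\operatorname{Im}\tau|\le\pi-11\rho$ and $|\operatorname{Re}\tau-d/2|\le d/150$. The point $(p_1,q_1)$ is the initial condition for the parameters
$$\omega'=p_1=\omega+O(\lambda e^{-cd}),\qquad\tau'=\frac{p_1-q_0}{E(p_1)}-\lambda=\tau-\lambda+O(\lambda e^{-cd}).$$
Also $\Phi(\omega',\tau',0)=q_{M+1}=q_M+O(\lambda e^{-cd})$. By Cauchy's estimates,
$$\Phi(\omega,\tau-\lambda,0)-\Phi(\omega,\tau,0)=O(\lambda e^{-cd}).$$
Lemma 2.3 with period $\lambda$ now gives, for real $\tau$,
$$|\partial_\tau\Phi|\le\frac C\lambda e^{-2\pi(\pi-11\rho)/\lambda}+Ce^{-cd}\le Cd^{-(1+\varepsilon)(1-12\rho/\pi)}=o(1/d).$$
Restoring $\mathbf e$ changes $\partial_\tau\Phi$ by $O(d^3(2/3)^d)$, again by Cauchy's estimates. This proves (5.6).

### Step 4. Conclusion

By (2.1), the sequences $p_x=d(\phi(x)-1)$ and $q_x=d(\psi(M-x)-1)$ solve (5.3) with
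$$e_x=g(M+1+x),\qquad e'_x=f(2M-x),\qquad\omega=\alpha,\qquad\tau=(\alpha-q_0)/E(\alpha),$$
and $q_M=\beta$. From $M\psi(M)=\sum_{x=0}^{2M}f(x)$ we get
$$q_0=-\frac d2+\frac\beta2+\frac\lambda2E(\alpha)+\lambda\sum_xe'_x.\tag{5.7}$$
So $(\alpha,\tau,\mathbf e)\in\mathcal D'$. Exchanging $\phi$ and $\psi$ gives a second solution $(\tilde p,\tilde q)$, with parameters $(\beta,\tilde\tau,\tilde{\mathbf e})\in\mathcal D'$ and $\tilde q_M=\alpha$.

Let $\Delta=\sup_{x>M}|f(x)-g(x)|$. Then $\|\mathbf e-\tilde{\mathbf e}\|_\infty\le\Delta$, and (5.7) gives $|\tau-\tilde\tau|\le Cd(|\alpha-\beta|+\Delta)$.

We have $\phi,\psi\le0.7$ on $x>M$, and $\|\phi-\psi\|_\infty\le3\|f-g\|_\infty$. With (5.6) this gives
$$\Delta\le e^{-cd}\|f-g\|_\infty\le Ce^{-cd}\big(\Delta+\max_x|p_x-\tilde p_x|\big)\le Cd^5e^{-cd}\big(|\alpha-\beta|+\Delta\big).$$
Hence $\Delta\le e^{-cd}|\alpha-\beta|$. By (5.6) once more,
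$$\beta-\alpha=\Phi(\alpha,\tau,\mathbf e)-\Phi(\beta,\tilde\tau,\tilde{\mathbf e})=(1+o(1))(\alpha-\beta).$$
So $\alpha=\beta$. Then $\Delta=0$ and $p=\tilde p$, that is, $\phi=\psi$. ∎

## 6. The pinning force

This section constructs a stationary profile for the edge of the root law, with a small defect at one site.

**Proposition 6.1.** For every $\lambda\in(0,200]$ there are positive sequences $(u_x)_{x\in\mathbb Z}$, $(v_y)_{y\in\mathbb Z}$ and a real number $\delta$ such that
$$u_x=\lambda\exp\Big(-\sum_{y<x}v_y\Big),\qquad v_y=\lambda\exp\Big(-\sum_{x>y}u_x+\delta\mathbf 1_{y<0}\Big),\tag{6.1}$$
$$u_0,\,v_0,\,v_{-1}\ge c\lambda,\qquad c\lambda^Ce^{-2\pi^2/\lambda}\le|\delta|\le C.$$

We follow Lazutkin's strategy of comparing two separatrices near a complex singularity; see [GL]. The use of positivity of a Borel transform to prove non-vanishing is in the spirit of [GS]. The argument of §6.5 is a version of Ushiki's theorem [U]. We give all the proofs.

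### 6.1 Two entire solutions

Consider the system
$$U(t+\tfrac12)=U(t-\tfrac12)e^{W(t)},\qquad W(t+\tfrac12)=W(t-\tfrac12)e^{U(t)}.\tag{6.2}$$
Let $U_0=\lambda/(1-e^{\lambda t})$ and $W_0=U_0-\lambda$. We also allow $\lambda=0$, where $U_0=W_0=-1/t$. Then $(\log U_0)'=W_0$ and $(\log W_0)'=U_0$.

Put $m=W_0'=U_0W_0$, so that $m'=(U_0+W_0)m$ and $0<m(s)\le s^{-2}$ for $s<0$. Write $t=s+i\sigma$.

**Lemma 6.2.** For each $\lambda\ge0$, (6.2) has an entire solution $(U,W)$, jointly continuous in $(\lambda,t)$ and real on $\mathbb R$. It is $2\pi i/\lambda$-periodic if $\lambda>0$, and $U=W$ if $\lambda=0$. Moreover $U=U_0e^a$ and $W=W_0e^b$, where

1. $|a|,|b|\le3m(s)$ if $s\le-10$;
2. $|a|,|b|\le C\sigma^{-2}$ if $|s|\le|\sigma|$ and $C\le|\sigma|\le3\pi/(2\lambda)$.

*Proof.* Let $r(t)=\int_{-1/2}^{1/2}W_0(t+x)\,dx-W_0(t)$. On $s\le-10$ it suffices to solve
$$a(t)=\sum_{j\ge0}\big[W_0(e^b-1)-r\big](t-j-\tfrac12),\qquad b(t)=\sum_{j\ge0}\big[U_0(e^a-1)-r\big](t-j-\tfrac12).$$
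The series $W_0=\lambda\sum_{j\ge1}e^{j\lambda t}$ has positive coefficients. So $U_0$, $W_0$ and their derivatives are bounded in modulus by their values at $s$. By passing to the limit, this holds for $\lambda=0$ too.

Taylor's formula gives $|r(t)|\le\frac18\big(m(s+\frac12)-m(s-\frac12)\big)$. Convexity of $m'$ gives $\sum_jm'(s-j-\frac12)\le m(s)$. On the negative axis, $W_0m\le m'/2$ and $U_0m\le m'$.

Use the norm $\sup_t\max\big(|a(t)|/(2m(s)),\,|b(t)|/(3m(s))\big)$. On its unit ball $|a|,|b|\le0.03$. By the bounds above, the right-hand side is $0.8$-Lipschitz on this ball and has norm at most $1/16$ at $0$. The contraction principle gives a holomorphic solution satisfying (1).

Continuity, reality, periodicity, and the identity $a=b$ for $\lambda=0$ pass from the iterates to their uniform limit. The recursion (6.2) extends the solution to $\mathbb C$.

For $\sigma$ as in (2) and $|s|\le2|\sigma|$, we have $|U_0|,|W_0|\asymp1/|\sigma|$ and $|r|\le C|\sigma|^{-3}$. Start from (1) at real part about $-|\sigma|$. In each of $O(|\sigma|)$ steps, the error is multiplied by at most $1+C/|\sigma|$ and increased by at most $C|\sigma|^{-3}$. This gives (2). ∎

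The pair $U^*(t)=-W(-t)$, $W^*(t)=-U(-t)$ also solves (6.2). It satisfies estimate (2) as well, because $-W_0(-t)=U_0(t)$.

Let $\lambda>0$ and $\mathcal L=\{\sigma=\pi/\lambda\}$. On $\mathcal L$ the functions $U,U^*$ are positive and $W,W^*$ are negative. Suppose that $t,\theta\in\mathcal L$ satisfy $U(t)=U^*(\theta)$. Define
$$(u_x,v_x)=\begin{cases}\big(U(t+x),\,-W(t+x+\frac12)\big),&x<0,\\[2pt] \big(U^*(\theta+x),\,-W^*(\theta+x+\frac12)\big),&x\ge0,\end{cases}$$
$$\delta=\log\frac{W(t-\frac12)}{W^*(\theta-\frac12)}.\tag{6.3}$$
Then $u_{x+1}=u_xe^{-v_x}$ and $v_x=v_{x-1}e^{u_x-\delta\mathbf 1_{x=0}}$. Also $u_{-\infty}=v_{+\infty}=\lambda$. So (6.1) holds, and it remains to choose $t$ and $\theta$.

### 6.2 The defect as a holomorphic function

Let $\lambda\ge0$ be small and let $\sigma_1$ be a large constant. We work in the region $|s|<30$, $\sigma_1<\sigma<\pi/\lambda+1$.

On the disc of radius $3$ about $t$, Lemma 6.2(2) and Cauchy's estimate give $(\log U^*)'=W_0(t)(1+O(1/\sigma))$ and $(\log W^*)'=O(1/\sigma)$. So there is a unique $\theta(t)$ within distance $1$ of $t$ with $U^*(\theta(t))=U(t)$. It is holomorphic in $t$ and continuous in $\lambda$, and $\theta(t)-t=O(1/\sigma)$.

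Formula (6.3) now defines a holomorphic function $\delta(t)=O(\sigma^{-2})$. By (6.2), $W(t+\frac12)=e^{\delta(t)}W^*(\theta(t)+\frac12)$, and so
$$\log\frac{U^*(\theta(t+1))}{U^*(\theta(t)+1)}=W(t+\tfrac12)-W^*(\theta(t)+\tfrac12)=O(|\delta(t)|/\sigma).$$
Hence $\theta(t+1)-\theta(t)-1=O(|\delta(t)|)$, and
$$\delta(t+1)-\delta(t)=\log\frac{W^*(\theta(t)+\frac12)}{W^*(\theta(t+1)-\frac12)}=O(|\delta(t)|/\sigma).\tag{6.4}$$

Suppose $\delta\not\equiv0$. By (6.4), $\delta(t+1)=e^{j(t)}\delta(t)$ with $j$ holomorphic and $j=O(1/\sigma)$. For $\sigma$ outside a discrete set, $\delta$ has no zero at height $\sigma$. At such heights,
$$N(\sigma)=\frac1{2\pi i}\Big(\int_t^{t+1}\frac{\delta'}\delta-j(t)\Big)$$
is an integer independent of $s$. By the argument principle, $N$ is nonincreasing.

The function $I(\sigma)=\int_0^1\log|\delta(s+i\sigma)|\,ds$ is continuous. At zero-free heights it satisfies
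$$I'(\sigma)=-2\pi N(\sigma)+O(1/\sigma).\tag{6.5}$$

### 6.3 The case $\lambda=0$

**Lemma 6.3.** For $\lambda=0$ we have $\delta\not\equiv0$, and $N(\sigma_2)\le1$ at some zero-free height $\sigma_2$.

*Proof.* Otherwise $\delta\equiv0$, or (6.5) gives $I(\sigma)\le-4\pi\sigma+C\log\sigma$.

*The two solutions would be very close.* The function $\log|\delta|$ is negative and subharmonic. Apply the sub-mean inequality on a disc of radius $20$. The unit lattice squares inside it cover at least $(1-\sqrt2/20)^2>0.86$ of its area. By (6.4), the integral over each square is at most $-4\pi\sigma+C\log\sigma$. Hence $|\delta(t)|\le e^{-3\pi\sigma}$ for $|s|\le1$ and large $\sigma$.

Since $U=W$ and $U^*=W^*$, we have
$$\delta(t)=\log\frac{U^*(\theta(t-\frac12))}{U^*(\theta(t)-\frac12)}.$$
So $k(t)=\theta(t)-t$ satisfies $|k(t)-k(t-\frac12)|\le C\sigma e^{-3\pi\sigma}$. Lemma 2.3 with $p=\frac12$ and $H=0.9\sigma$ gives $|k'(i\sigma)|\le Ce^{-8\sigma}$. As $k(i\sigma)\to0$, the same bound holds for $k$. By conjugation symmetry,
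$$|(U-U^*)(i\sigma)|\le Ce^{-8|\sigma|}\qquad(\sigma\in\mathbb R).$$

We have $U=O(1/|t|)$ in the closed left half-plane and $U^*=O(1/|t|)$ in the closed right half-plane. For $s<0$, Cauchy's formula therefore gives
$$U(t)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}\frac{(U-U^*)(w)}{w-t}\,dw.$$
Expanding the kernel shows that, as $t\to-\infty$, $U$ has an asymptotic series
$$y=-\sum_{k\ge0}y_kt^{-k-1},\qquad|y_k|\le C\,k!\,8^{-k}.$$
By Lemma 6.2(1), $y_0=1$ and $y_1=0$.

*The Borel transform has a singularity.* The series $y$ solves (6.2) formally. So $Y=y'/y$ satisfies
$$Y(t+\tfrac12)-Y(t-\tfrac12)=y',\qquad y'=Yy.$$
Define the formal Borel transform by $\mathcal B(t^{-k-1})=-(-i\xi)^k/k!$. It turns differentiation into multiplication by $i\xi$, and a shift by $x$ into multiplication by $e^{ix\xi}$. It turns a product into $i$ times the convolution.

The series $\beta(\xi)=\mathcal By=\sum\beta_k\xi^k$ has radius of convergence at least $8$. The two equations above become $\mathcal BY=\chi\beta$ and
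$$\xi\beta(\xi)=\int_0^\xi\chi(x)\beta(x)\beta(\xi-x)\,dx,\qquad\text{where }\chi(x)=\frac{x/2}{\sin(x/2)}.\tag{6.6}$$
Both sides of (6.6) converge for $|\xi|<2\pi$.

The Taylor coefficients of $\chi$ are nonnegative. For $k\ge2$, the coefficient of $\xi^{k+1}$ in (6.6) expresses $\frac{k-1}{k+1}\beta_k$ as a polynomial in $\beta_0,\dots,\beta_{k-1}$ with nonnegative coefficients. Since $\beta_0=1$ and $\beta_1=0$, all $\beta_k$ are nonnegative.

So $\beta\ge1$ on $[0,2\pi)$, and (6.6) gives $\xi\beta(\xi)\ge\int_0^\xi\chi\to\infty$ as $\xi\uparrow2\pi$. This is impossible, since $2\pi<8$. ∎

### 6.4 Proposition 6.1 for small $\lambda$

By continuity in $\lambda$, we have $N(\sigma_2)\le1$ and $I(\sigma_2)\ge-C$ for all sufficiently small $\lambda>0$, say $\lambda\le\lambda_*$. Since $N$ is nonincreasing, (6.5) gives
$$I(\pi/\lambda)\ge-2\pi^2/\lambda-C\log(1/\lambda).$$
So some $t\in\mathcal L$ with $0\le s\le1$ has $|\delta(t)|\ge\lambda^Ce^{-2\pi^2/\lambda}$. By uniqueness and reflection in $\mathcal L$, we have $\theta(t)\in\mathcal L$. Lemma 6.2(2) gives $u_0,v_0,v_{-1}\asymp\lambda$ and $|\delta|\le C$.

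### 6.5 Proposition 6.1 for $\lambda_*\le\lambda\le200$

Fix $\lambda$. On $\mathcal L$, both $U(t+j)$ and $U^*(t+j)$ tend to $0$ as the integer $j\to+\infty$, because $|W|$ and $|W^*|$ increase along unit steps. So there are uncountably many pairs $(t,\theta)\in\mathcal L^2$ with $U(t)=U^*(\theta)$ and $(U^*)'(\theta)\ne0$.

It suffices to show that one of them has $\delta\neq0$. Such a pair persists under small changes of $\lambda$, and compactness then gives uniform bounds.

Suppose that all of them have $\delta=0$. Then the closed analytic set
$$\mathcal Z=\big\{(t,\theta)\in\mathbb C^2:\ U(t)=U^*(\theta),\ W(t-\tfrac12)=W^*(\theta-\tfrac12)\big\}$$
is uncountable. So it has an irreducible component $\mathcal Z_0$ of positive dimension.

By (6.2), $\mathcal Z$ is invariant under translation by $\pm(1,1)$. For $(t,\theta)\in\mathcal Z$, Lemma 6.2(1) therefore gives $U(t+j)\to0$ and $W^*(\theta-\frac12-j)\to0$ as $j\to+\infty$. On the real axis, however, $U$ and $W$ are positive and increase along unit steps. By periodicity, neither $\operatorname{Im}t$ nor $\operatorname{Im}\theta$ can lie in $(2\pi/\lambda)\mathbb Z$.

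Since $\mathcal Z_0$ is connected, both imaginary parts are bounded on it. So $e^{-t^2-\theta^2}$ tends to $0$ at infinity on $\mathcal Z_0$ and attains its maximum modulus there. By the maximum principle it is a nonzero constant, so $\mathcal Z_0$ is compact. A compact analytic subset of $\mathbb C^2$ is finite, a contradiction. This completes the proof of Proposition 6.1. ∎

## 7. Proof of Theorem 1(a)

We use the notation of §2.3.

### 7.1 The case $\lambda\ge200$

Let $a=\lfloor(M-1)/2\rfloor$, so that $M-a>a$ and $2a+1\ge M/2$. Suppose $T_n(a)\le1/4$, as is true for $n=0$.

Then $Az_n(M-a)\ge1-1/(2d)$, so $z_{n+1}(M-a)\ge z_{n+1}(0)/2$. In particular $T_{n+1}(a)\ge\lambda/12$. By (2.1) and Lemma 2.1,
$$Az_{n+1}(a)-Az_{n+1}(a+1)\ge z_{n+1}(0)/4\ge1/(24M).$$
So $z_{n+2}(a+1)\le e^{-\lambda/24}z_{n+2}(a)$. Since $z_{n+2}(a)\le2/M$, log-concavity gives
$$T_{n+2}(a)\le\frac{2\lambda}{e^{\lambda/24}-1}\le\frac14.$$
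Thus $T_n(a)\le1/4$ for all even $n$, and $T_n(a)\ge\lambda/12$ for all odd $n$. So $z_n$ does not converge.

### 7.2 The case $\lambda\le200$

Let $d$ be large, and put $\eta=(\log d)^5/d$ and $D=\lceil\log^4d\rceil$. The hypothesis on $M$ gives
$$\lambda\ge1/\log d,\qquad L=o(D),\qquad e^{-2\pi^2/\lambda}\ge(\log d)^{C_0}/d.$$

**A barrier.** For sequences $u,v$ write $T(y)=\sum_{x>y}u_x$ and $R(x)=\sum_{y<x}v_y$. Take $u,v,\delta$ from Proposition 6.1. Since $v_y\ge v_0$ for $y\ge0$ and $u_x\ge u_0$ for $x\le0$, (6.1) gives
$$T(j),\ R(-j)\le Ce^{-c\lambda j}\qquad(j\ge0).\tag{7.1}$$

We modify the sequences as follows.

- If $\delta<0$, multiply $v_{-1}$ by $e^{|\delta|/2}$. This raises $R(x)$ by at least $c\lambda|\delta|$ for $x\ge0$.
- If $\delta>0$, first replace $(u_x,v_x)$ by $(v_{-x},u_{-x})$, which moves the defect to the $u$-equation on $x>0$. Then multiply the new $u_1$ by $e^{-\delta/2}$. This lowers $T(y)$ by at least $c\lambda\delta$ for $y\le0$.

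In both cases (7.1) persists, and with $\gamma=c\lambda|\delta|$,
$$u_x\ge\lambda e^{-R(x)+\gamma\mathbf 1_{x>0}},\qquad v_y\le\lambda e^{-T(y)-\gamma\mathbf 1_{y<0}}.$$
If $C_0$ is large enough, then $\gamma\ge3\eta\ell$.

Next multiply $u_x$ by $e^\eta$ for $x\le0$, and $v_y$ by $e^{-\eta}$ for $y\ge0$. This leaves $R$ unchanged on $x\le0$ and $T$ unchanged on $y\ge0$. Elsewhere it changes them by a factor between $e^{-\eta}$ and $e^\eta$, hence by at most $2\eta\ell$ where they are at most $\ell$. So the new sequences satisfy (7.1) and the following two properties.

- **(B1)** If $R(x)\le\ell$, then $u_x\ge\lambda e^{\eta-R(x)}$.
- **(B2)** For each $y$, either $v_y\le\lambda e^{-\ell}$, or else $T(y)\le2\ell$ and $v_y\le\lambda e^{-\eta-T(y)}$.

Finally, translate both sequences to the right by $x_0=\lfloor M/2\rfloor-D$. By (7.1),
$$R(x)\le e^{-\ell}\ \text{ for }x\le x_0-D,\qquad T(x_0+\lfloor D/2\rfloor)\le1.\tag{7.2}$$

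**The edge cannot pass the barrier.** Suppose that $z_n$ converges. By Lemma 2.2, $r_n=M/2+O(L)$ for all large $n$. Since $r_0=0$, there is a last even time $n_0$ with $r_{n_0}\le M/2-3D$.

As $r_{n+2}=r_n+O(L)$, every even $n\ge n_0$ has $r_n\ge M/2-4D$. Since $D/M=o(\eta)$, Lemma 2.2 gives
$$\lambda_n\le\lambda e^{\eta/2},\qquad\lambda_{n+1}\ge\lambda e^{-\eta/2}\qquad(n\ge n_0\text{ even}).\tag{7.3}$$
We claim that for all even $n\ge n_0$,
$$T_n(y)\le T(y)+1/d\qquad(0\le y\le M).\tag{7.4}$$

*Base case.* For $x\le r_{n_0}+L$, property (B1), (7.2) and (7.3) give $u_x\ge\lambda e^{\eta/2}\ge h_{n_0}(x)$. Also $T_{n_0}(r_{n_0}+L)\le1/d$ by Lemma 2.2. This gives (7.4) at time $n_0$.

*Inductive step.* Assume (7.4) at time $n$, and let $0\le y\le M$. In the second case of (B2), equations (2.3) and (7.3) give
$$h_{n+1}(M-y)\ge\lambda\exp\big(-\eta/2-T(y)-O(\ell^2/d)\big)\ge v_y,$$
because $\ell^2/d=o(\eta)$. So in both cases $h_{n+1}(M-y)\ge v_y-\lambda e^{-\ell}$. Summing over $0\le y<x$ gives
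$$T_{n+1}(M-x)\ge R(x)-R(0)-de^{-\ell}\ge R(x)-1/d\qquad(0\le x\le M).$$
Then (2.3), (7.3) and (B1) give
$$h_{n+2}(x)\le\lambda e^{\eta-R(x)}\le u_x+2\lambda e^{-\ell}\qquad(0\le x\le M).$$
Sum over $y<x\le M$ and add $T_{n+2}(M)\le e^{-cd}$. This gives (7.4) at time $n+2$.

By (7.2) and (7.4), $r_n\le M/2-D/2$ for all even $n\ge n_0$. Since $L=o(D)$, this contradicts $r_n=M/2+O(L)$. So $z_n$ does not converge. ∎
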